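\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Spinc}{\Spin^c}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\indG}{\ind^G_{L^2_T}}

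\begin{document}

\title{A short proof of the index formula for proper actions on $\Spinc$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Mathai showed that $\Spinc$-quantisation commutes with reduction at zero, for high powers of the determinant line bundle, when the group, the manifold and the orbit space may all be noncompact. In its general form, their theorem computes the invariant index of a twisted, deformed Dirac operator as an integral over the reduced space. We give a short, self-contained proof. The deformed operator is coupled to a harmonic oscillator on the normal bundle of the reduced space, and two elementary estimates show that the coupled operator is invertible. This replaces the Bismut--Lebeau analysis in the original proof. We also compute the index when the action on the zero level is free but zero is a singular value. In that case the original statement needs a correction.
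\end{abstract}

\tableofcontents

\section{Introduction}

Paradan and Vergne \cite{PV} found that the \emph{quantisation commutes with reduction} principle does not need a symplectic form: it has a version for compact groups acting on compact $\Spinc$-manifolds. Hochs and Mathai \cite{HM} carried this over to proper actions by noncompact groups. In this paper, we reprove their main analytic theorem, the index formula
\begin{equation}\label{eq intro}
\indG D_{p,1}=\int_{M_0}\ch(E_0)\,e^{(p+\frac12)c_1(L_0)}\hat A(M_0)\qquad\text{for large $p$}
\end{equation}
(Theorem 6.12 in \cite{HM}). Here $L$ is the determinant line bundle, $E$ is any equivariant vector bundle, $D_{p,1}$ is a deformation of the $\Spinc$-Dirac operator twisted by $L^p\otimes E$, and $M_0$ is the reduced space. We also obtain their finiteness theorem and their quantisation commutes with reduction theorem (Theorems 6.6 and 6.8). Their $K$-theoretic Theorem 4.7, on cocompact actions, is a separate statement, deduced from \cite{PV} by induction from a maximal compact subgroup. It is not treated here.

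\subsection*{Earlier approaches}

The proof in \cite{HM} follows the method of Tian and Zhang \cite{TZ}, as adapted to proper actions in \cite{HM15, MZ}. A Bochner formula, together with the Sobolev theory of \cite{HM15}, localises the problem near the zero level of the momentum map. The passage from there to $M_0$ is referred to Sections 8 and 9 of Bismut and Lebeau's work \cite{BL}. In that method one splits off a space of Gaussian approximate solutions, estimates the four resulting blocks of the operator, and compares resolvents. The later result of Guo, Hochs and Mathai \cite{GHM} builds on the same localisation estimates, and Maridakis' general localisation theorem \cite{Maridakis} rests on a spectral analysis similar to that in \cite{BL}.

For compact groups there are also $K$-theoretic methods, based on transversally elliptic symbols or Kasparov products \cite{PV, Rodsphon}. For reductive groups and trivial $E$, Hochs and Song \cite{HS} derived a formula that does not require large $p$, from the full quantisation commutes with reduction theorem for a maximal compact subgroup.

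\subsection*{The coupling argument}

Let $P_t$ be the deformed Dirac operator, with deformation parameter $t$. Let $P'_t$ be its linearisation along $M_0$, whose kernel can be written down. We show that
\[
\begin{pmatrix}P_t&\lambda B^*\\ \lambda B&-P'_t\end{pmatrix}
\]
is invertible for large $t$. Here $B$ is multiplication by a bump function of width $t^{-1/4}$ around $M_0$, and $\lambda$ is a multiple of $t^{1/2}$. The Bochner formula gives positivity away from $M_0$, the coupling gives positivity near $M_0$, and the cross term is smaller than these by a factor $t^{-1/4}$. So $P_t$ and $P'_t$ have the same index. No approximate solutions, spectral gaps or resolvent estimates are needed, and no lemma of \cite{HM15, HM} is used.

The deformation and its Bochner formula are due to Tian and Zhang \cite{TZ}. The rescaling at infinity comes from \cite{Braverman, HM15}, the averaging argument for invariant sections from \cite{MZ}, and the oscillator model from \cite{BL, Witten}. Proving that two indices agree by making a coupled operator invertible is also a known device. It is used for lattice approximations of Dirac operators in \cite{Aoki} (see also \cite{FM}), and is related to Bunke's proof of the relative index theorem \cite{Bunke}. Our contribution is the observation that, with the scales above, it replaces the whole of the localisation analysis.

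\subsection*{Regularity of the zero level}

In \cite{HM}, zero is assumed to be a `$\Spinc$-regular' value of the momentum map, and such a value need not be regular. Example \ref{ex counter} shows that \eqref{eq intro} can fail under that hypothesis. We prove \eqref{eq intro} for regular values. In all remaining cases, and without any smoothness assumption on $M_0$, we prove that it holds once $M_0$ is replaced by a transverse perturbation.

\subsection*{Outline of this paper}

Section \ref{sec setting} describes the setting, and Section \ref{sec results} states the results. The Fredholm theory is developed in Section \ref{sec pairs} and applied to deformed Dirac operators in Section \ref{sec Bochner}. The index formula is proved in Section \ref{sec loc}, and its consequences in Section \ref{sec appl}.

\subsection*{Notation and conventions}

A subset of a proper $G$-manifold is \emph{cocompact} if it is invariant and has compact image in the orbit space. Clifford multiplication satisfies $c(\xi)^2=-|\xi|^2$. Spinors in dimension $2m$ are graded by $i^mc(e_1)\cdots c(e_{2m})$, for a positive orthonormal frame. The index of an odd self-adjoint operator is the graded dimension of its kernel.

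We use the basic differential topology of proper actions, the transversality theorem, interior elliptic regularity and estimates, Rellich's lemma, stability of the Fredholm index, and the spectrum of the harmonic oscillator. The Atiyah--Singer theorem enters only to write an index on $M_0$ as an integral. It states that on a compact, even-dimensional $\Spinc$-manifold $Y$ with determinant line bundle $L_Y$, the Dirac operator twisted by $F$ has index $\int_Y\ch(F)e^{c_1(L_Y)/2}\hat A(Y)$; see Appendix D in \cite{LM}.

\section{Dirac operators and reduction at zero}\label{sec setting}

\subsection{Deformed Dirac operators}

Let $G$ be a unimodular Lie group of dimension $n$, acting properly on an even-dimensional manifold $M$. Fix an equivariant $\Spinc$-structure on $M$ whose Riemannian metric is complete, with spinor bundle $\cS$ and determinant line bundle $L$. Let $E\to M$ be an equivariant Hermitian vector bundle, and fix invariant Hermitian connections on $L$ and $E$. For each integer $p\geq0$, these data give a connection $\nabla$ and a Dirac operator $D_p=\sum_kc(e_k)\nabla_{e_k}$ on
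\[
W_p:=\cS\otimes L^p\otimes E.
\]

For $X\in\kg$, write $X^M$ for the induced vector field and $\cL_X$ for the Lie derivative. The \emph{momentum map} $\mu\colon M\to\kg^*$ is given by
\begin{equation}\label{eq mu}
2\pi i\,\mu_X=\nabla^L_{X^M}-\cL^L_X.
\end{equation}
Set $Z:=\mu^{-1}(0)$ and $M_0:=Z/G$. If $G$ acts freely on $Z$, then $L$ and $E$ descend to bundles $L_0$ and $E_0$ over $M_0$.

An invariant metric on the vector bundle $M\times\kg^*\to M$ turns $\mu$ into an equivariant map $\mu^*\colon M\to\kg$, and so defines an invariant vector field
\[
w_m:=\bigl(\mu^*(m)\bigr)^M_m.
\]
As in \cite{HM}, we assume throughout that \emph{the zero set $\Crit(w)$ of $w$ is cocompact}. Its closed subset $Z$ is then cocompact too. The \emph{deformed Dirac operator} is
\[
D_{p,t}:=D_p+it\,c(w).
\]
(In \cite{HM}, this operator is denoted by $D^E_{p,t}$, and $2w$ by $v^\nabla$.)

\subsection{Spinors on the reduced space}\label{sec red}

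Suppose that $0$ is a regular value of $\mu$ and that $G$ acts freely on $Z$. Then $M_0$ is a compact manifold of dimension $\dim M-2n$. Let $q\colon Z\to M_0$ be the quotient map, $\kg_Z\subset TZ$ the bundle tangent to the orbits, and $N:=(TZ)^\perp$. We have an orthogonal splitting
\begin{equation}\label{eq split}
TM|_Z=q^*TM_0\oplus\kg_Z\oplus N.
\end{equation}
The action identifies each fibre of $\kg_Z$ with $\kg$, and the Riemannian metric then identifies it with $\kg^*$. So $d\mu$ becomes an equivariant isomorphism $a\colon N\to\kg_Z$. Put
\begin{equation}\label{eq polar}
b:=(aa^*)^{-1/2},\qquad u:=ba.
\end{equation}
Then $b$ is positive definite, and $u\colon N\to\kg_Z$ is an equivariant isometry.

Let $V:=N/G\to M_0$, and let $\varepsilon_1,\dots,\varepsilon_n$ be a local orthonormal frame of $V$. On $(\cS|_Z)/G$, consider the Hermitian endomorphisms
\[
\gamma(x):=i\,c(ux)\quad(x\in V),\qquad\Theta:=\sum_{j=1}^nc(\varepsilon_j)\gamma(\varepsilon_j).
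\]
Note that $\gamma(x)^2=|x|^2$, and that $\gamma(x)$ anticommutes with $c(TM_0\oplus V)$.

\begin{lemma}\label{lem spinors}
One has $\Theta\geq-n$, and $\cS_{M_0}:=\ker(\Theta+n)$ is the spinor bundle of a $\Spinc$-structure on $M_0$. Its determinant line bundle has the same real Chern class as $L_0$.
\end{lemma}

\begin{proof}
The summands of $\Theta$ are commuting, even, Hermitian involutions, and they commute with $c(TM_0)$. So $\Theta\geq-n$, and $\cS_{M_0}$ is their joint $(-1)$-eigenbundle, a graded Clifford module for $TM_0$. Equivalently, it is the common kernel of the operators $c(x)-\gamma(x)$. These and the operators $c(x)+\gamma(x)$ are the annihilation and creation operators for $(\kg_Z\oplus N)/G\cong V\otimes\C$. Hence
\[
(\cS|_Z)/G\cong\cS_{M_0}\otimes{\textstyle\bigwedge}(V\otimes\C).
\]
Therefore $\cS_{M_0}$ has the rank of a spinor bundle, and its determinant line bundle is $L_0\otimes\det(V\otimes\C)^{-1}$. The second factor is the complexification of a real line bundle, so its Chern class is torsion.
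\end{proof}

We orient $M_0$ by the grading of $\cS_{M_0}$. Thus a frame of $TM_0$ is positive if appending $u\varepsilon_1,\varepsilon_1,\dots,u\varepsilon_n,\varepsilon_n$ gives a positive frame of $TM$. Let $D_{M_0,p}$ be a Dirac operator on $\cS_{M_0}\otimes L_0^p\otimes E_0$. The $\Spinc$-structure on $M_0$ used in \cite{HM} has determinant line bundle exactly $L_0$. With the above orientation it gives the same indices as ours, by the Atiyah--Singer theorem.

\section{The results}\label{sec results}

\subsection{The invariant index}

Fix a Haar measure on $G$ and a \emph{cutoff function} $f$. This is a smooth real function on $M$ whose support meets every cocompact set in a compact set, and which satisfies $\int_Gf(gm)^2\,dg=1$ for all $m$. For invariant sections of a Hermitian $G$-vector bundle, set
\begin{equation}\label{eq inner}
\langle s,s'\rangle:=\int_Mf^2\,(s,s'),\qquad\|s\|^2:=\langle s,s\rangle.
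\end{equation}
For an odd invariant operator $P$, let $\ker_{L^2_T}(P)^G$ be the space of smooth invariant sections $s$ with $Ps=0$ and $\|s\|<\infty$. When this space is finite-dimensional, its graded dimension is the \emph{invariant index} $\indG P$ of \cite{Braverman2, HM15}.

\begin{theorem}\label{thm finite}
After the metric on $M\times\kg^*$ is multiplied by a suitable positive invariant function, the space $\ker_{L^2_T}(D_{p,t})^G$ is finite-dimensional for all $p\geq0$ and $t\geq1$, and $\indG D_{p,t}$ does not depend on $t\geq1$.
\end{theorem}

The results below refer to this rescaled metric. More precisely, they hold for every metric with the two properties in Lemma \ref{lem metric}.

\subsection{The index formula}

\begin{theorem}[Index formula]\label{thm index}
Suppose that $0$ is a regular value of $\mu$ and that $G$ acts freely on $Z$. Then there is an integer $p_E$ such that for all $p\geq p_E$ and $t\geq1$,
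\begin{equation}\label{eq index}
\indG D_{p,t}=\ind D_{M_0,p}=\int_{M_0}\ch(E_0)\,e^{(p+\frac12)c_1(L_0)}\hat A(M_0).
\end{equation}
\end{theorem}

The exponent reflects the fact that $\cS\otimes L^p$ has determinant line bundle $L^{2p+1}$. It is printed as $\frac p2c_1(L_0)$ in \cite{HM}, in line with the introduction of that paper, where $p$ denotes the power occurring in the determinant line bundle.

Take $E$ to be the trivial line bundle. The \emph{invariant quantisation} $Q^{\Spinc}(M)^G$ of a $\Spinc$-structure with connection is the invariant index of its Dirac operator, deformed with $t=1$ by its own momentum map. The quantisation $Q^{\Spinc}(M_0)$ is the index of the Dirac operator of the induced structure on $M_0$.

\begin{corollary}[Quantisation commutes with reduction]\label{cor QR}
Under the hypotheses of Theorem \ref{thm index}, for large $p$ the $\Spinc$-structure with spinor bundle $\cS\otimes L^p$, with the induced connection on $L^{2p+1}$, satisfies
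\[
Q^{\Spinc}(M)^G=Q^{\Spinc}(M_0).
\]
\end{corollary}

\subsection{Singular values}

In Definition 3.1 of \cite{HM}, zero is called \emph{$\Spinc$-regular} if $Z$ is smooth, the action on $Z$ is locally free, and $q^*TM_0$ has a complement in $TM|_Z$ with an equivariant $\Spin$-structure. This condition cannot replace regularity in Theorem \ref{thm index} or Corollary \ref{cor QR}.

\begin{example}\label{ex counter}
Let $G=\R^2$ act on $M=\R^2$ by translations. Use the invariant $\Spin$-structure, and let $L$ and $E$ be trivial line bundles with trivial connections. Then $\mu=0$, so $w=0$ for every metric, and $\Crit(w)=Z=M$ is cocompact. The action is free, $M_0$ is a point, and zero is $\Spinc$-regular. The invariant sections of $W_p$ are the constant spinors, and all of them lie in $\ker_{L^2_T}(D_{p,t})^G$. So the index is $1-1=0$ for all $p$, whereas the integral over $M_0$ is $\pm1$.
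\end{example}

The following statement gives the value of the index in every case covered by the hypotheses in \cite{HM}.

\begin{theorem}\label{thm sing}
Suppose only that $G$ acts freely on $Z$. Then the invariant Hermitian connection on $L$ can be changed on a cocompact set so that the new momentum map $\tilde\mu$ has $0$ as a regular value, and $G$ acts freely on $\tilde\mu^{-1}(0)$. For any such change, \eqref{eq index} holds for large $p$ and all $t\geq1$, with the original operator $D_{p,t}$ on the left, and with $\tilde\mu^{-1}(0)/G$ in place of $M_0$.
\end{theorem}

\section{Dirac operators with growing potentials}\label{sec pairs}

The facts in this section will be applied both to $M$ and, with the trivial group, to the total space of $V$. Let $G$ act properly and isometrically on a complete Riemannian manifold $Y$, and let $W\to Y$ be a graded Hermitian $G$-vector bundle. Let $H$ be the Hilbert space of invariant sections defined by \eqref{eq inner}, and $\cC\subset H$ the subspace of smooth sections with cocompact support. Let $D$ be an odd, invariant, formally self-adjoint, first order differential operator on $W$, such that $[D,h]=c(dh)$ for functions $h$, where $c$ is a Clifford action.

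\subsection{Averaging}

For a bounded, compactly supported section $\sigma$, put $\bar\sigma:=\int_Gg\cdot\sigma\,dg$. If $s$ is invariant and locally integrable, then
\begin{equation}\label{eq average}
\int_Y(s,\sigma)=\langle s,\bar\sigma\rangle.
\end{equation}
To see this, insert $1=\int_Gf(gy)^2\,dg$ on the left and substitute $g^{-1}y$ for $y$. The same substitution shows that \eqref{eq inner} does not depend on $f$, and that for relatively compact $\Omega\subset Y$,
\begin{equation}\label{eq local}
\int_\Omega|s|^2\leq C_\Omega\|s\|^2,
\end{equation}
because the measure of $\{g:g^{-1}y\in\Omega\}$ is bounded in $y$ by properness. By \eqref{eq average}, $\cC$ is dense in $H$.

Let $s$ be smooth and invariant, and let $s'$ be invariant and Lipschitz, with cocompact support. Since $G$ is unimodular, $\sigma:=f^2s'$ has average $s'$. Averaging commutes with $D$, so
\begin{equation}\label{eq symm}
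\langle Ds,s'\rangle=\int_Y(Ds,\sigma)=\int_Y(s,D\sigma)=\langle s,Ds'\rangle.
\end{equation}

\subsection{The Fredholm property}

\begin{definition}\label{def pair}
Let $\Phi$ be a smooth, odd, invariant, Hermitian endomorphism of $W$, with $\Phi^2=\varphi^2$ for a function $\varphi\geq0$. The pair $(D,\Phi)$ is \emph{confining} if
\begin{itemize}
\item the sets $\{\varphi\leq R\}$ are cocompact; and
\item there are a continuous, invariant, Hermitian endomorphism $A$ and a constant $C_0\geq0$ such that $A\geq-\frac12\varphi^2-C_0$, and $2\Real\langle Ds,\Phi s\rangle=\langle As,s\rangle$ for all $s\in\cC$.
\end{itemize}
\end{definition}

For such a pair, and for $t\geq1$ and $s\in\cC$, write
\[
P_t:=D+t\Phi,\qquad\|s\|_t^2:=\|Ds\|^2+t^2\|\varphi s\|^2+t\|s\|^2.
\]
Then
\begin{equation}\label{eq square}
\|P_ts\|^2=\|Ds\|^2+t\langle(A+t\varphi^2)s,s\rangle,\qquad A+t\varphi^2\geq\tfrac t2\varphi^2-C_0,
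\end{equation}
and therefore
\begin{equation}\label{eq graph}
\tfrac12\|P_ts\|^2\leq\|s\|_t^2\leq2\|P_ts\|^2+(2C_0+1)t\|s\|^2.
\end{equation}

\begin{lemma}\label{lem Fredholm}
Let $(D,\Phi)$ be confining and $t\geq1$. Then the closure of $P_t|_{\cC}$ is self-adjoint, has compact resolvent, and has kernel $\ker_{L^2_T}(P_t)^G$. Its index does not depend on $t$, and is unchanged by adding a bounded, odd, self-adjoint operator.
\end{lemma}

\begin{proof}
By \eqref{eq symm}, $P_t$ is symmetric on $\cC$, and $\ker_{L^2_T}(P_t)^G\subset\ker P_t^*$. By \eqref{eq average}, any $s\in H$ with $P_t^*s=zs$ solves $P_ts=zs$ weakly on $Y$, so it is smooth. Taking $z=0$, we get $\ker P_t^*=\ker_{L^2_T}(P_t)^G$.

Now let $z=\pm i$. Let $r$ be the distance to an orbit, and $h:=\max(0,1-r/k)$. By completeness, $h$ has cocompact support. So \eqref{eq symm} gives
\[
2\langle hs,s\rangle=\bigl|\langle P_ts,hs\rangle-\langle s,hP_ts\rangle\bigr|=|\langle s,c(dh)s\rangle|\leq\|s\|^2/k.
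\]
Letting $k\to\infty$, we see that $s$ vanishes near the orbit, which was arbitrary. Hence $P_t$ is essentially self-adjoint.

By \eqref{eq graph}, the domain of the closure is the completion of $\cC$ in $\|\cdot\|_1$, for every $t$. Consider the unit ball of this norm. The region $\{\varphi>R\}$ contributes at most $R^{-2}$ to $\|s\|^2$. On the compact set $\supp f\cap\{\varphi\leq R\}$, the ball is precompact in $L^2$, by \eqref{eq local}, the interior elliptic estimate for $D$ and Rellich's lemma. So the domain embeds compactly into $H$. The operators $P_t$ thus form a norm-continuous family of Fredholm operators from the even part of this domain to the odd part of $H$, and bounded operators on $H$ are compact perturbations of them.
\end{proof}

\section{The square of the deformed operator}\label{sec Bochner}

We return to $M$, and put $\Phi:=ic(w)$, so that $\varphi=|w|$ and $D_p+t\Phi=D_{p,t}$.

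\subsection{The Bochner formula}

For $X\in\kg$, the difference $J_X:=\nabla_{X^M}-\cL_X$ on $\cS\otimes E$ is a bundle endomorphism. Let $A_0$ be the Hermitian part of the invariant endomorphism
\begin{equation}\label{eq A0}
i\sum_kc(e_k)c(\nabla_{e_k}w)-2iJ_{\mu^*}
\end{equation}
of $\cS\otimes E$. It acts on every $W_p$.

\begin{lemma}\label{lem Bochner}
For $s\in\cC$, one has $2\Real\langle D_ps,\Phi s\rangle=\langle A_ps,s\rangle$, where
\[
A_p:=A_0+4\pi p\,|\mu|^2.
\]
\end{lemma}

\begin{proof}
The Leibniz rule and the Clifford relations give
\[
D_p\Phi+\Phi D_p=i\sum_kc(e_k)c(\nabla_{e_k}w)-2i\nabla_w.
\]
Since $\cL_Xs=0$, it follows from \eqref{eq mu} that $\nabla_{X^M}s=(J_X+2\pi ip\,\mu_X)s$. Taking $X=\mu^*(m)$ at each point $m$, we get $\nabla_ws=(J_{\mu^*}+2\pi ip|\mu|^2)s$. Now use \eqref{eq symm}.
\end{proof}

\subsection{Rescaling the metric on $M\times\kg^*$}

\begin{lemma}\label{lem metric}
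The metric on $M\times\kg^*$ can be multiplied by a positive, smooth, invariant function so that the sets $\{|w|\leq R\}$ are cocompact, and $A_0\geq-\frac12|w|^2-C_0$ for a constant $C_0$.
\end{lemma}

\begin{proof}
Multiplying the metric by $\psi$ replaces $w$ by $\psi w$. By \eqref{eq A0}, it replaces $A_0$ by an endomorphism of norm at most $\psi|A_0|+|d\psi||w|$.

Let $O$ be an invariant open neighbourhood of $\Crit(w)$ with cocompact closure. Let $(\theta_k)_{k\geq1}$ be a locally finite partition of unity by smooth invariant functions with cocompact supports. Since $w$ has no zeros on $\supp\theta_k\setminus O$, there are numbers $\alpha_k>0$ such that, outside $O$,
\[
\alpha_k\theta_k\leq2^{-k}|w|,\qquad\alpha_k\bigl(\theta_k|A_0|+|d\theta_k||w|\bigr)\leq2^{-k-1}|w|^2.
\]
Define $\psi$ by $1/\psi=\sum_k\alpha_k\theta_k$. By the first inequality, $|\psi w|\geq2^k$ outside $O$ and the supports of $\theta_1,\dots,\theta_k$. Summing the second and multiplying by $\psi^2$, we get
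\[
\psi|A_0|+|d\psi||w|\leq\tfrac12|\psi w|^2
\]
outside $O$. On $O$, the left hand side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite}]
Since $A_p\geq A_0$, Lemmas \ref{lem Bochner} and \ref{lem metric} show that $(D_p,\Phi)$ is confining for every $p\geq0$. Apply Lemma \ref{lem Fredholm}.
\end{proof}

\begin{remark}\label{rem change}
Suppose that the metric on $M\times\kg^*$, or the connection on $L$, is changed on a cocompact set. Then the two properties in Lemma \ref{lem metric} persist, and $D_{p,t}$ changes by a bounded endomorphism. By Lemma \ref{lem Fredholm}, its invariant index stays the same.
\end{remark}

\section{Localisation by coupling}\label{sec loc}

In this section, we assume the hypotheses of Theorem \ref{thm index}, and use the notation of Subsection \ref{sec red}.

\subsection{The model operator}

Let $\cW:=(W_p|_Z)/G$, and choose a metric connection on $\pi\colon V\to M_0$. By \eqref{eq split} and \eqref{eq polar}, we have $(TM|_Z)/G\cong TM_0\oplus V\oplus V$. Give this bundle the sum of the Levi-Civita connection of $M_0$ and two copies of the connection on $V$. Together with Hermitian connections on $L_0$ and $E_0$, this induces a connection on $\cW$ for which $c$, $\gamma$ and $\Theta$ are parallel. We use its restriction to
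\[
\ker(\Theta+n)=\cS_{M_0}\otimes L_0^p\otimes E_0\subset\cW
\]
to define $D_{M_0,p}$.

The splitting $TV=\pi^*TM_0\oplus\pi^*V$ makes $V$ a complete Riemannian manifold. On sections of $\pi^*\cW$, define
\[
D_h:=\sum_kc(e_k)\nabla_{e_k},\qquad D_v:=\sum_jc(\varepsilon_j)\frac{\partial}{\partial x_j},\qquad\Phi'(x):=\gamma(x).
\]
Here $(e_k)$ is an orthonormal frame of $TM_0$, lifted horizontally, and $x=\sum_jx_j\varepsilon_j$. Put $D':=D_h+D_v$ and $P'_t:=D'+t\Phi'$. Objects attached to this model carry a prime.

\begin{lemma}\label{lem model}
The pair $(D',\Phi')$ is confining for the trivial group, with $\varphi'=|x|$ and $A'=\Theta$. For $t\geq1$, one has $\ind P'_t=\ind D_{M_0,p}$.
\end{lemma}

\begin{proof}
View sections of $\pi^*\cW$ as sections of the bundle over $M_0$ with fibres $C^\infty(V_y,\cW_y)$. Parallel transport in this bundle preserves the fibrewise $L^2$-product, and commutes with $D_v$ and $\Phi'$. By the first fact, the Dirac operator $D_h$ is formally self-adjoint. By the second and the Clifford relations, $D_h$ anticommutes with $D_v$ and with $\Phi'$. Hence
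\[
D'\Phi'+\Phi'D'=D_v\Phi'+\Phi'D_v=\Theta\geq-n,
\]
which proves the first claim.

Put $Q_t:=D_v+t\Phi'$. Then $\|P'_ts\|^2=\|D_hs\|^2+\|Q_ts\|^2$ for $s\in\cC'$. Since $\cC'$ is a core for $P'_t$, a smooth $L^2$-section $s$ lies in $\ker P'_t$ if and only if $D_hs=Q_ts=0$. On each fibre,
\[
Q_t^2=\Bigl(-\sum_j\frac{\partial^2}{\partial x_j^2}+t^2|x|^2-nt\Bigr)+t(\Theta+n).
\]
Both terms are nonnegative, and the $L^2$-kernel of the scalar oscillator in brackets is spanned by $e^{-t|x|^2/2}$. So $Q_ts=0$ exactly when $s=e^{-t|x|^2/2}\pi^*\sigma$, for a section $\sigma$ of $\ker(\Theta+n)$. As $|x|$ is constant in horizontal directions, such a section satisfies $D_hs=e^{-t|x|^2/2}\pi^*D_{M_0,p}\sigma$. Thus $\ker P'_t\cong\ker D_{M_0,p}$ as graded spaces.
\end{proof}

\subsection{Comparison near $M_0$}

The points of $M$ with trivial stabiliser form an open neighbourhood $U$ of $Z$. By Remark \ref{rem change}, we may change the metric on $M\times\kg^*$ near $Z$. We do this so that along $Z$, where $\kg^*$ is identified with the fibres of $\kg_Z$, it is given by $(\xi,b\xi')$, with $b$ as in \eqref{eq polar}. Since $\mu$ vanishes on $Z$, we then have
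\begin{equation}\label{eq dw}
\nabla_xw=bax=ux\qquad\text{for }x\in N.
\end{equation}

Inside $U$, the field $w$ vanishes only on $Z$. So $\Sigma:=\Crit(w)\setminus Z=\Crit(w)\setminus U$ is cocompact, and $|\mu|$ has a positive lower bound on it. Choose $p_E$ such that for $p\geq p_E$,
\begin{equation}\label{eq pE}
A_p=A_0+4\pi p|\mu|^2>1\qquad\text{on }\Sigma.
\end{equation}
This is the only condition on $p$. Fix such a $p$, and write $P_t:=D_{p,t}$.

The quotient $U/G$ is a Riemannian manifold, in which $M_0$ has normal bundle $V$. The exponential map identifies a tube $\{|x|<\delta\}\subset V$ with a neighbourhood of $M_0$ in $U/G$. Over the tube, identify $W_p/G$ with $\pi^*\cW$ by an even unitary bundle isomorphism that is the identity on $M_0$. For invariant sections over $U$, the inner product \eqref{eq inner} is an integral over $U/G$ against a smooth positive density. So after multiplication by a smooth positive function, we obtain a unitary identification of invariant sections over the preimage of the tube with sections of $\pi^*\cW$ over the tube. We suppress it from the notation.

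Now $D_p$ and $D'$ are both elliptic operators on the tube. Along $M_0$, both principal symbols are given by Clifford multiplication by $TM_0\oplus V$. By \eqref{eq dw}, $\Phi$ and $\Phi'$ agree to first order along $M_0$. After shrinking $\delta$, we therefore have the pointwise bounds
\begin{equation}\label{eq Taylor}
|(D'-D_p)s|\leq C\bigl(|x||\nabla s|+|s|\bigr),\qquad|\Phi'-\Phi|\leq C|x|^2,\qquad\varphi\geq|x|/2
\end{equation}
on the tube. Here and below, $C$ stands for constants independent of $t$ and $s$.

\subsection{Two estimates}

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t$ so large that $2t^{-1/4}\leq\delta/2$, set
\[
\chi_t:=\chi(t^{1/4}|x|).
\]
Extended by zero, this is a function on $V$, and also an invariant function on $M$. Restricting a section to the tube and multiplying it by $\chi_t$ defines a bounded, even operator $B\colon H\to H'$. It maps $\cC$ into $\cC'$, and
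\[
\|Bs\|=\|\chi_ts\|,\qquad\|B^*s'\|=\|\chi_ts'\|.
\]
Let $C_0$ be a constant as in Definition \ref{def pair} for both pairs $(D_p,\Phi)$ and $(D',\Phi')$, and put
\[
\lambda:=\sqrt{(C_0+1)t},\qquad\kappa:=1/(2C_0+3).
\]

\begin{proposition}\label{prop est}
For all large $t$, and all $s\in\cC$ and $s'\in\cC'$,
\begin{equation}\label{eq lower}
\|P_ts\|^2+\lambda^2\|Bs\|^2\geq\kappa\|s\|_t^2,\qquad\|P'_ts'\|^2+\lambda^2\|B^*s'\|^2\geq\kappa\|s'\|_t^2,
\end{equation}
and
\begin{equation}\label{eq upper}
\|(P'_tB-BP_t)s\|\leq Ct^{-1/4}\|s\|_t.
\end{equation}
\end{proposition}

\begin{proof}
We claim that for large $t$,
\begin{equation}\label{eq pointwise}
A_p+t\varphi^2+(C_0+1)\chi_t^2\geq1\qquad\text{on }M.
\end{equation}
By \eqref{eq pE}, this holds on a fixed invariant open neighbourhood of $\Sigma$. Since $A_p+t\varphi^2\geq\frac t2\varphi^2-C_0$, it also holds where $\chi_t=1$, and where $\frac t2\varphi^2\geq C_0+1$. For large $t$, the last inequality holds at all remaining points. Indeed, those over the tube have $\varphi\geq t^{-1/4}/2$ by \eqref{eq Taylor}. The others form a fixed closed invariant set without zeros of $\varphi$, on which $\varphi$ has a positive lower bound because its sublevel sets are cocompact.

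By \eqref{eq square} and \eqref{eq pointwise}, we have $\|P_ts\|^2+\lambda^2\|Bs\|^2\geq t\|s\|^2$. Inserting this into \eqref{eq graph} gives the first half of \eqref{eq lower}. The second half follows in the same way, since $\varphi'\geq t^{-1/4}$ wherever $\chi_t\neq1$.

For \eqref{eq upper}, write
\[
(P'_tB-BP_t)s=c(d\chi_t)s+\chi_t(D'-D_p)s+t\chi_t(\Phi'-\Phi)s.
\]
We have $|d\chi_t|\leq Ct^{1/4}$, and $|x|\leq2t^{-1/4}$ on the support of $\chi_t$. By the interior elliptic estimate, the $L^2$-norm of $\nabla s$ on $\{|x|\leq\delta/2\}$ is at most $C(\|D_ps\|+\|s\|)$. So by \eqref{eq Taylor}, the three terms have norms at most
\[
Ct^{1/4}\|s\|,\qquad Ct^{-1/4}\|D_ps\|+C\|s\|,\qquad Ct^{3/4}\|\varphi s\|.
\]
Each of these is at most a constant times $t^{-1/4}\|s\|_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm index}}

Reverse the grading of $H'$, and consider the odd self-adjoint operator
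\[
T:=\begin{pmatrix}P_t&\lambda B^*\\ \lambda B&-P'_t\end{pmatrix}
\]
on $H\oplus H'$. It is a bounded perturbation of $P_t\oplus(-P'_t)$, which has compact resolvent. So by Lemmas \ref{lem Fredholm} and \ref{lem model},
\[
\ind T=\indG D_{p,t}-\ind D_{M_0,p}.
\]
For $s\in\cC$ and $s'\in\cC'$, we expand
\[
\begin{split}
\|T(s,s')\|^2={}&\|P_ts\|^2+\lambda^2\|Bs\|^2+\|P'_ts'\|^2+\lambda^2\|B^*s'\|^2\\
&-2\lambda\Real\langle(P'_tB-BP_t)s,s'\rangle.
\end{split}
\]
Since $\lambda\|s'\|\leq C\|s'\|_t$, Proposition \ref{prop est} yields
\[
\|T(s,s')\|^2\geq\bigl(\kappa-Ct^{-1/4}\bigr)\bigl(\|s\|_t^2+\|s'\|_t^2\bigr).
\]
As $\cC\oplus\cC'$ is a core for $T$, we conclude that $\ker T=0$ for large $t$. This proves the first equality in \eqref{eq index} for large $t$, and hence for all $t\geq1$ by Lemma \ref{lem Fredholm}. The second equality follows from Lemma \ref{lem spinors} and the Atiyah--Singer theorem. \qed

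\section{Applications}\label{sec appl}

\subsection{Quantisation commutes with reduction}

\begin{proof}[Proof of Corollary \ref{cor QR}]
The induced connection on $L^{2p+1}$ has momentum map $(2p+1)\mu$. So the deformed Dirac operator of the new $\Spinc$-structure is $D_{p,2p+1}$. The zero set $Z$ and the isometry $u$ are unchanged, so the reduced spinor bundle is $\cS_{M_0}\otimes L_0^p$. Apply Theorem \ref{thm index} with $t=2p+1$.
\end{proof}

If $M/G$ is compact, then $\Phi$ is bounded, so \eqref{eq index} also holds for the undeformed operator $D_p$. This is the $\Spinc$-analogue of the asymptotic theorem of Mathai and Zhang \cite{MZ}.

\subsection{Perturbing the momentum map}

\begin{proof}[Proof of Theorem \ref{thm sing}]
Let $U\supset Z$ again be the open set of points with trivial stabiliser. The map $\mu$ defines a section of the vector bundle $(U\times\kg^*)/G\to U/G$ with compact zero set. By the transversality theorem, there is a compactly supported section $\nu$ of this bundle such that $\mu+\nu$ is transverse to the zero section. View $\nu$ as an equivariant map $M\to\kg^*$ with cocompact support in $U$.

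Let $\theta\in\Omega^1(U;\kg)$ be a connection form on the principal bundle $U\to U/G$. Then
\[
\nabla^L+2\pi i\langle\nu,\theta\rangle
\]
is an invariant Hermitian connection on $L$. By \eqref{eq mu}, its momentum map is $\tilde\mu=\mu+\nu$. The zeros of $\tilde\mu$ lie in $U$, and by transversality $0$ is a regular value. This proves the first claim.

By Remark \ref{rem change}, changing the connection on a cocompact set does not affect the invariant index. The second claim therefore follows from Theorem \ref{thm index}, applied to the new connection.
\end{proof}

\end{document}
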